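# Gaussian Curvature and the Size of Thickness-Robust BDDC/FETI-DP Coarse Spaces for Koiter's Shell Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many primal constraints a BDDC preconditioner needs in order to converge uniformly in the thickness $t$ of a Koiter shell. The model is discretized by conforming finite elements of size $h$ on subdomains of size $H$, and we put $Z=H^2/t$. We analyze a deluxe preconditioner whose constraints come from edge eigenproblems with a tolerance $\eta$ and whose condition number is at most $1+5\eta^2$. Apart from a term $O(1+\log(H/h))$, it selects $O(Z^{1/3})$ constraints per edge on an arbitrary smooth shell and $O(\log^2(1+Z))$ on an elliptic shell, for all $h$ and $t$. On a developable shell with $h^2\le t$ it selects $O(Z^{1/4})$. The exponents $1/3$ and $1/4$ are optimal. If $h^2\le t$, every BDDC preconditioner with $n$ constraints per edge and arbitrary edge weights has condition number at least $cZ^2/(n+1)^6$ on a hyperbolic shell and at least $cZ^2/(n+1)^8$ on a developable one. The same bounds hold for the largest eigenvalue of FETI-DP.

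## 1. Introduction

Koiter's model describes a thin elastic shell by a membrane energy and a bending energy whose ratio is of order $t^{-2}$; see [5, 7]. On a plate the two energies decouple. On a curved shell they do not, and there are infinitely many local displacements that bend the midsurface without stretching it. The nature of these displacements depends on the sign of the Gaussian curvature, as do the widths of layers [26, 27] and the Korn constants [13]. They make the discrete equations very ill-conditioned for small $t$.

Substructuring methods, including FETI-DP [11] and BDDC [8], are widely used for these equations, but their theory is essentially a theory of plates. Polylogarithmic bounds based on the plate energy were proved for a Neumann–Neumann method in [18] and for FETI-DP in [23]. Thickness-independent BDDC bounds for Reissner–Mindlin plates were obtained in [2, 4]. Methods for curved shells were developed and studied computationally in [10, 15] and, for BDDC with several coarse spaces, in [3]. We know of no published result that says whether a bounded number of constraints per edge can give thickness-independent convergence on a curved shell or, if not, how many are needed.

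Adaptive coarse spaces [22, 17, 16, 25] guarantee a prescribed condition number by solving local eigenproblems. This moves the question to the number of selected eigenvectors. For diffusion problems, related counts follow from the approximation theory of local solutions [1, 20]. The optimal rate there was recently obtained by an energy-determinant argument of Li and Wang [19]; see Hauck, Ma and Peterseim [14] and the work of Jin cited by them. These results treat uniformly elliptic problems and do not give the dependence on a thickness.

This paper answers the question for conforming discretizations of Koiter's model, through two contributions. First, we bound the number of adaptive constraints in terms of $Z=H^2/t$. The bound is $Z^{1/3}$ for every smooth shell, including those with flat points or curvature of changing sign. It improves to $Z^{1/4}$ for developable shells and to $\log^2(1+Z)$ for elliptic shells (Theorem 5.6). For comparison, an edge carries at least of order $Z^{1/2}$ unknowns when $h^2\le t$. Second, we prove that no choice of constraints and weights gives a smaller exponent on hyperbolic or developable shells (Theorem 6.3). In particular, coarse spaces of fixed size are not robust on such shells.

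Our counting lemma is the layerwise determinant argument of [14], the eigenproblems are of the type used in [17, 25], and the weights are the deluxe weights of [9]. The length scales behind the two exponents are those of the characteristic layers in [26].

Section 2 describes the model and its discretization. Section 3 introduces the interface spaces and three preliminary estimates, and Section 4 constructs the preconditioner. The upper bounds are proved in Section 5 and the lower bounds in Section 6.

## 2. Finite element discretization

Let $\Omega\subset\mathbb R^2$ be a polygonal domain. Let the midsurface be given by a smooth injective immersion $\theta$ of a neighborhood of $\overline\Omega$ into $\mathbb R^3$, with fundamental forms $g_{\alpha\beta}$, $b_{\alpha\beta}$ and Christoffel symbols $\Gamma^\sigma_{\alpha\beta}$. A displacement $v=(u,w)$ consists of the covariant tangential components $u=(u_1,u_2)$ and the normal component $w$. With summation over $\sigma$, its membrane and bending strains are

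$$
\begin{aligned}
\gamma_{\alpha\beta}(v)&=\tfrac12(\partial_\alpha u_\beta+\partial_\beta u_\alpha)-\Gamma^\sigma_{\alpha\beta}u_\sigma-b_{\alpha\beta}w,\\
\rho_{\alpha\beta}(v)&=w_{|\alpha\beta}-b_\alpha^\sigma b_{\sigma\beta}w+b^\sigma_\alpha u_{\sigma|\beta}+b^\sigma_\beta u_{\sigma|\alpha}+b^\sigma_{\beta|\alpha}u_\sigma ,
\end{aligned}
$$

where the bar denotes covariant differentiation. Note that $\rho(v)-\nabla^2w$ is a first-order operator in $v$ with smooth coefficients. For $0<t\le1$ define

$$
a_G(v,v')=\int_G\Big(\mathcal A\gamma(v):\gamma(v')+\frac{t^2}{12}\mathcal A\rho(v):\rho(v')\Big)\sqrt{\det g}\,dx,\qquad \|v\|_{a,G}^2=a_G(v,v),
$$

where the elasticity tensor $\mathcal A$ is symmetric, bounded and uniformly positive. We write $\|\cdot\|_G$ for the $L^2(G)$ norm.

The shell is *elliptic* if $\det b>0$ on $\overline\Omega$ and *hyperbolic* if $\det b<0$ on $\overline\Omega$. We call it *developable* if, near $\overline\Omega$,

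$$
g_{11}=1,\qquad g_{12}=0,\qquad b_{11}=b_{12}=0,\qquad b_{22}\ne0 .
$$

The $x_1$-lines are then the rulings. Cylinders and cones are examples, and every surface of zero Gaussian curvature without planar points has such charts locally. With $\lambda=1/g_{22}$, the membrane strains of a developable shell are

$$
\gamma_{11}=\partial_1u_1,\qquad 2\gamma_{12}=\partial_2u_1+\lambda^{-1}\partial_1(\lambda u_2),\qquad \gamma_{22}=\partial_2u_2-\Gamma^\sigma_{22}u_\sigma-b_{22}w. \tag{2.1}
$$

The subdomains $\Omega_i$ are the triangles of a shape-regular, quasi-uniform coarse mesh with largest diameter $H$. The fine mesh is a shape-regular, quasi-uniform refinement with largest diameter $h$. Neither mesh has to be aligned with the geometry. The shell is clamped ($u=0$, $w=0$, $\nabla w=0$) along a nonempty union of coarse boundary edges and is free elsewhere. We assume that some coarse vertex is not clamped.

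The space $V_h$ uses Lagrange elements of a fixed degree $p\ge2$ for $u$ and Hsieh–Clough–Tocher elements for $w$; see [5]. The discrete problem is to find $v_h\in V_h$ with $a_\Omega(v_h,\cdot)$ equal to a given load. It is uniquely solvable by the rigid displacement lemma [7, Section 2.6]: on a connected domain, a displacement with $\gamma=\rho=0$ that is clamped on a boundary arc is zero.

Constants may depend on $\theta$, $\Omega$, $p$, the bounds for $\mathcal A$ and the mesh regularity, but never on $t$, $h$ or $H$. The symbols $\lesssim$ and $\approx$ hide such constants, and dependence on a tolerance is shown by a subscript. We assume $H\le H_0$, where $H_0$ is a sufficiently small constant of this kind. The nodal interpolant $I_h$ satisfies, on each element $K$ (see [6]),

$$
\begin{aligned}
\|u-I_hu\|_{H^k(K)}&\lesssim h^{s-k}\|u\|_{H^s(K)} &&(k\le1,\ s=2,3),\\
\|w-I_hw\|_{H^k(K)}&\lesssim h^{3-k}\|w\|_{H^3(K)} &&(k\le2).
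\end{aligned} \tag{2.2}
$$

## 3. Subspace decomposition and interface operators

### 3.1. Subspace decomposition

Let $V_h^{(i)}$ be the restriction of $V_h$ to $\Omega_i$, and let $V_0^{(i)}$ be its subspace with zero degrees of freedom on $\partial\Omega_i$. A function $v\in V_h^{(i)}$ is *discrete harmonic* if $a_{\Omega_i}(v,v')=0$ for all $v'\in V_0^{(i)}$.

Let $W^{(i)}$ be the space of vectors of unclamped degrees of freedom on $\partial\Omega_i$. There are five of them at each unclamped vertex, and the others lie on the three open edges. For an edge $E$, we denote by $W_E$ the corresponding subspace and by $\mathbf x_E$ the component of $\mathbf x$ in it. Vectors in $W_E$ are extended by zero.

The Schur complement $S^{(i)}(\mathbf x,\mathbf z)$ is the value of $a_{\Omega_i}$ on the discrete harmonic extensions of $\mathbf x$ and $\mathbf z$. We write $|\mathbf x|_i^2=S^{(i)}(\mathbf x,\mathbf x)$ and identify forms with their matrices. On $W_E$ we use the two forms

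$$
S_E^{(i)}(\mathbf y,\mathbf y)=|\mathbf y|_i^2,\qquad T_E^{(i)}(\mathbf y,\mathbf y)=\min\{|\mathbf x|_i^2:\ \mathbf x\in W^{(i)},\ \mathbf x_E=\mathbf y\}.
$$

The first is positive definite by the rigid displacement lemma.

### 3.2. Dual-primal decomposition

All vertex degrees of freedom are primal. In addition, each interior edge $E$ carries $n_E$ *primal constraints*, which are linear functionals on $W_E$. The space $\widetilde W\subset\prod_iW^{(i)}$ consists of the tuples whose vertex values and primal constraints agree between neighbors. Its subspace $\widehat W$ consists of the tuples for which all shared values agree. Let $\widetilde S$ and $\widehat S$ be the restrictions to these spaces of

$$
\langle\mathbf x,\mathbf z\rangle_S=\sum_iS^{(i)}(\mathbf x^{(i)},\mathbf z^{(i)}).
$$

Eliminating the subdomain interiors leaves a linear system with matrix $\widehat S$.

For each edge $E$ shared by $\Omega_i$ and $\Omega_j$, choose any matrices with $D_E^{(i)}+D_E^{(j)}=I$. The averaging operator $E_D:\widetilde W\to\widehat W$ replaces both values on $E$ by $D_E^{(i)}\mathbf x_E^{(i)}+D_E^{(j)}\mathbf x_E^{(j)}$. It leaves the vertices and boundary edges unchanged. If $\widetilde S$ is positive definite, the BDDC preconditioner is

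$$
M^{-1}=E_D\widetilde S^{-1}E_D^T, \tag{3.1}
$$

and

$$
\operatorname{cond}(M^{-1}\widehat S)=\omega:=\max_{0\ne\mathbf x\in\widetilde W}\frac{\|E_D\mathbf x\|_S^2}{\|\mathbf x\|_S^2}. \tag{3.2}
$$

Indeed, $M(\hat{\mathbf x},\hat{\mathbf x})=\min\{\|\mathbf x\|_S^2:E_D\mathbf x=\hat{\mathbf x}\}$, so the spectrum lies in $[1,\omega]$ and contains $\omega$. Moreover $\dim\ker E_D\le\sum_E\dim W_E<\dim\widehat W$. Hence some nonzero vector of $\widehat W$ is orthogonal to $\ker E_D$, and it gives the eigenvalue $1$.

The FETI-DP operator with the same constraints and weights has the same spectrum, apart from $0$ and $1$ [21, 25]. Bounds for $\omega$ therefore apply to its largest eigenvalue.

### 3.3. Preliminary results

All squares have sides parallel to the axes. We say that $v$ is *normalized* on a square if $u$, $\operatorname{curl}u$, $w$ and $\nabla w$ have mean zero there. These are six linear conditions.

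**Lemma 3.1.** *Let $v\in H^1(Q)^2\times H^2(Q)$ be normalized on a square $Q$ of side $\delta\le8H_0$. Then, with all norms taken on $Q$,*

$$
\delta^{-1}\|u\|+\|\nabla u\|\lesssim\|\gamma(v)\|+\|w\|, \tag{3.3}
$$

$$
\delta^{-2}\|w\|+\delta^{-1}\|\nabla w\|+\|\nabla^2w\|\lesssim t^{-1}\|v\|_{a}, \tag{3.4}
$$

$$
\delta^{-1}\|u\|+\|\nabla u\|+\|w\|\lesssim(1+\delta^2/t)\|v\|_a. \tag{3.5}
$$

*Proof.* By the inequalities of Korn and Poincaré, the left side of (3.3) is at most $C(\|\gamma(v)\|+\|w\|+\|u\|)$. The last term is absorbed because $\delta$ is small. By Poincaré's inequality and (3.3), the left side of (3.4) is at most

$$
C\|\nabla^2w\|\lesssim\|\rho(v)\|+\|w\|_{H^1}+\|u\|_{H^1}\lesssim\|\rho(v)\|+\|\gamma(v)\|+\delta\|\nabla^2w\|.
$$

Absorbing the last term gives (3.4), and (3.5) follows. ∎

Fix a subdomain $\Omega_i$. For an open square $Q$, let $\mathcal H(Q)$ be the space of discrete harmonic functions that are clamped on $\partial\Omega_i\cap Q$. Extended by zero outside $\Omega_i$, they belong to $H^1(Q)^2\times H^2(Q)$, and we always use this extension. A *cutoff at scale $\delta$* is a smooth function with $0\le\varphi\le1$ and $|\nabla^k\varphi|\lesssim\delta^{-k}$ for $k\le3$. We write $\nabla\varphi\odot u$ for the symmetric part of $\nabla\varphi\otimes u$.

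**Lemma 3.2.** *Let $v\in\mathcal H(Q)$, and let $\varphi\in C_c^\infty(Q)$ be a cutoff at scale $\delta\in[h,1]$. Suppose that $G\subset Q$ contains every element of $\Omega_i$ on which $\varphi$ is not constant, and that $c\in V_0^{(i)}$ is supported in $G$. Then*

$$
\|v\|_{a,\{\varphi=1\}}^2\lesssim\|v\|_{a,G}\big(\|\nabla\varphi\odot u+\gamma(c)\|_G+t\|\rho(c)\|_G+R\big),
$$

*where, with all norms taken on $G$,*

$$
R=\frac h\delta\Big(\frac{\|u\|}{\delta}+\|\nabla u\|+\|w\|\Big)+t\Big(\frac{\|u\|}{\delta}+\frac{\|w\|}{\delta^2}+\frac{\|\nabla w\|}{\delta}+\frac h\delta\|\nabla^2w\|\Big).
$$

*Proof.* The product rule gives $\gamma(\varphi v)=\varphi\gamma(v)+\nabla\varphi\odot u$ and

$$
|\rho(\varphi v)-\varphi\rho(v)|\lesssim\delta^{-1}|u|+\delta^{-2}|w|+\delta^{-1}|\nabla w|.
$$

We also use the superapproximation estimates (cf. [24])

$$
\begin{aligned}
\|(I-I_h)(\varphi u)\|_{H^1(K)}&\lesssim(h/\delta)\big(\delta^{-1}\|u\|_K+\|\nabla u\|_K\big),\\
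\|(I-I_h)(\varphi w)\|_{K}&\lesssim(h/\delta)\|w\|_K,\\
\|(I-I_h)(\varphi w)\|_{H^2(K)}&\lesssim(h/\delta)\|\nabla^2w\|_K+\delta^{-2}\|w\|_K .
\end{aligned}
$$

To see the last one, let $\varphi_0,\varphi_1$ be the Taylor polynomials of $\varphi$ of degrees $0,1$ at a point of $K$, and let $w_1$ be the best affine approximation of $w$. The interpolant reproduces $\varphi_0w+(\varphi_1-\varphi_0)w_1$. The remainder $(\varphi_1-\varphi_0)(w-w_1)+(\varphi-\varphi_1)w$ and its interpolant are bounded by inverse inequalities. The first estimate follows in the same way from the mean value of $u$, and the second by subtracting $\varphi_0w$.

Now $v'=I_h(\varphi v)+c$ belongs to $V_0^{(i)}$, so $a_{\Omega_i}(v,v')=0$. The differences $\gamma(v')-\varphi\gamma(v)$ and $t(\rho(v')-\varphi\rho(v))$ are supported in $G$, and their norms are bounded by a constant times the bracket in the statement. The Cauchy–Schwarz inequality concludes the proof. ∎

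The next lemma is the determinant argument of [19], in the layerwise form of [14].

**Lemma 3.3.** *Let $q_0\le\dots\le q_m$ be positive definite quadratic forms on a space of finite dimension $d\ge2n\ge2$, and let $\Lambda\ge1$. Suppose that for each $j<m$ the inequality $q_j\le\Lambda(q_{j+1}-q_j)$ holds on a subspace of codimension at most $n$. Then $q_m(v)\ge\exp(m/(4\Lambda))\,q_0(v)$ for some $v\neq0$.*

*Proof.* All eigenvalues of $q_{j+1}$ relative to $q_j$ are at least $1$. By the min–max principle, at least $d/2$ of them are at least $1+1/\Lambda\ge\exp(1/(2\Lambda))$. Hence $\det q_m/\det q_0\ge\exp(md/(4\Lambda))$, which bounds the largest eigenvalue of $q_m$ relative to $q_0$ from below. ∎

## 4. Edge eigenproblems and scaling operators

Fix $\eta\in(0,1/8]$. On an edge $E$ shared by $\Omega_i$ and $\Omega_j$, solve

$$
T_E^{(k)}\mathbf y=\mu\,S_E^{(k)}\mathbf y,\qquad k=i,j. \tag{4.1}
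$$

The eigenvalues lie in $[0,1]$. From an $S_E^{(k)}$-orthonormal eigenbasis, *select* the vectors with $\mu<(1+\eta^2)^{-1}$, and let $Y_E^{(k)}$ be the span of the others. Define the deluxe weights and the parallel sum

$$
D_E^{(k)}=(S_E^{(i)}+S_E^{(j)})^{-1}S_E^{(k)},\qquad P_E=S_E^{(i)}D_E^{(j)}=S_E^{(j)}D_E^{(i)}.
$$

Each vector $\mathbf y$ selected on either side gives the primal constraint $\mathbf x_E\mapsto\mathbf y^TP_E\mathbf x_E$. We call the resulting operator (3.1) the *adaptive preconditioner*.

**Lemma 4.1.** *For $\mathbf d\in Y_E^{(i)}$ and $\mathbf x\in W^{(i)}$, we have $|S^{(i)}(\mathbf d,\mathbf x-\mathbf x_E)|\le\eta\,|\mathbf d|_i\,|\mathbf x|_i$.*

*Proof.* We drop the index $i$. Expand $\mathbf d=\sum_lc_l\mathbf y_l$ in the unselected eigenvectors and put $\mathbf d'=\sum_lc_l\mu_l^{-1}\mathbf y_l$. Let $\mathbf d^*$ minimize $|\cdot|$ among the vectors with component $\mathbf d'$ on $E$. Then, for all $\mathbf x$,

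$$
S(\mathbf d^*,\mathbf x)=T_E(\mathbf d',\mathbf x_E)=S(\mathbf d,\mathbf x_E).
$$

Thus $S(\mathbf d,\mathbf x-\mathbf x_E)=S(\mathbf d-\mathbf d^*,\mathbf x)$. Taking $\mathbf x=\mathbf d$ and $\mathbf x=\mathbf d^*$ in the displayed identity gives

$$
|\mathbf d-\mathbf d^*|^2=\sum_l(\mu_l^{-1}-1)c_l^2\le\eta^2|\mathbf d|^2 .\qquad∎
$$

**Lemma 4.2.** *For the adaptive preconditioner, $\widetilde S$ is positive definite and $\omega\le1+5\eta^2$.*

*Proof.* Let $\mathbf x\in\widetilde W$, $\hat{\mathbf x}=E_D\mathbf x$ and $\mathbf d=\mathbf x-\hat{\mathbf x}$. The vector $\mathbf d$ vanishes at the vertices and on boundary edges. On an interior edge,

$$
S_E^{(i)}\mathbf d_E^{(i)}=P_E(\mathbf x_E^{(i)}-\mathbf x_E^{(j)})=-S_E^{(j)}\mathbf d_E^{(j)}. \tag{4.2}
$$

The primal constraints therefore imply $\mathbf d_E^{(k)}\in Y_E^{(k)}$ for $k=i,j$. Put $\Delta^2=\sum_i\sum_{E\subset\partial\Omega_i}|\mathbf d_E^{(i)}|_i^2$.

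Each subdomain has three edges, so Lemma 4.1 gives $\|\mathbf d\|_S^2\ge(1-2\eta)\Delta^2$. By (4.2), the terms $S^{(i)}(\mathbf d_E^{(i)},\hat{\mathbf x}_E)$ cancel in pairs. Using Lemma 4.1 again,

$$
|\langle\mathbf d,\hat{\mathbf x}\rangle_S|=\Big|\sum_i\sum_{E\subset\partial\Omega_i}S^{(i)}(\mathbf d_E^{(i)},\hat{\mathbf x}^{(i)}-\hat{\mathbf x}_E)\Big|\le\sqrt3\,\eta\,\Delta\,\|\hat{\mathbf x}\|_S .
$$

Consequently

$$
\|\mathbf x\|_S^2\ge\|\hat{\mathbf x}\|_S^2-2\sqrt3\,\eta\Delta\|\hat{\mathbf x}\|_S+(1-2\eta)\Delta^2\ge(1-4\eta^2)\|\hat{\mathbf x}\|_S^2 .
$$

If $\|\mathbf x\|_S=0$, then $\hat{\mathbf x}=0$ and $\Delta=0$, so $\mathbf x=0$. Finally, $(1-4\eta^2)^{-1}\le1+5\eta^2$. ∎

## 5. Convergence rate and coarse space estimates

It remains to count the selected eigenvectors. Let $Q_s$ be the open square of side $2s$ about a fixed point of $\overline{\Omega}_i$. For $r\le H$, put $Q=Q_{4r}$ and $Z_r=r^2/t$. For $0<\varepsilon<1$, let $N_\varepsilon(r)$ be the least codimension of a subspace of $\mathcal H(Q)$ on which

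$$
\|v\|_{a,Q_r}\le\varepsilon\|v\|_{a,Q}. \tag{5.1}
$$

We always have

$$
N_\varepsilon(r)\lesssim1+r/h. \tag{5.2}
$$

Indeed, if $v$ vanishes on the $O(1+r/h)$ elements that meet $\partial Q_r$, then $v\mathbf 1_{Q_r}\in V_0^{(i)}$, and so $\|v\|_{a,Q_r}=0$.

### 5.1. Local estimates for arbitrary shells

**Lemma 5.1.** *For every shell, $N_\varepsilon(r)\le C_\varepsilon(1+Z_r^{1/3})$.*

*Proof.* Let $m=\lceil K_\varepsilon(1+Z_r^{1/3})\rceil$, with $K_\varepsilon\ge1$ to be chosen, and let $\delta=r/m$. By (5.2) we may assume $\delta\ge3h$. Put

$$
q_j(v)=\|v\|_{a,Q_{r+j\delta}}^2,\qquad 0\le j\le m.
$$

The layer $G_j$ between $Q_{r+j\delta}$ and $Q_{r+(j+1)\delta}$ is tiled by at most $16m$ squares of side $\delta$. Require $v$ to be normalized on each of them, which amounts to at most $96m$ conditions.

Apply Lemma 3.2 with $G=G_j$, $c=0$ and a cutoff that falls from $1$ to $0$ in the middle third of the layer. Estimating the right side by (3.4) and (3.5) on each tile gives

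$$
q_j\le\Lambda(q_{j+1}-q_j),\qquad\Lambda=C_1(1+\delta^2/t)=C_1(1+Z_r/m^2),
$$

with $C_1\ge1$.

Diagonalize $q_0$ and $q_m$ simultaneously. This splits $\mathcal H(Q)$ into a space $Y$, on whose nonzero vectors $q_0>\varepsilon^2q_m$, and a complement on which (5.1) holds. If $\dim Y\ge192m$, then Lemma 3.3 on $Y$ yields $m<8\Lambda\log(1/\varepsilon)$. Since $Z_r/m^2\le Z_r^{1/3}$, this is false when $K_\varepsilon\ge8C_1\log(1/\varepsilon)$. Hence $\dim Y<192m$. ∎

### 5.2. Local estimates for elliptic shells

The next two bounds start from the same reduction. Fix $\tau\le1/8$ with $1/\tau$ an integer. Hidden constants will not depend on $\tau$. By (5.2) we may assume $h\le\tau r$. Divide $Q$ into *cells*, which are squares of side $L=\tau r$, and impose the following $O(\tau^{-2})$ conditions:

$$
v\text{ is normalized on }Q,\quad\text{and }u,\ w,\ \nabla w\text{ have mean zero on every cell.} \tag{5.3}
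$$

Write $e=\|v\|_{a,Q}$. Lemma 3.1 gives

$$
t\|w\|_{H^2(Q)}+t\|\nabla u\|_Q\lesssim e. \tag{5.4}
$$

On any union of cells, Poincaré's inequality gives

$$
r^{-1}\|u\|\lesssim\tau\|\nabla u\|,\qquad r^{-2}\|w\|+r^{-1}\|\nabla w\|\lesssim\tau\|\nabla^2w\|. \tag{5.5}
$$

Let $\varphi$ be a cutoff at scale $r$ that equals $1$ on $Q_r$ and is supported in $Q_{3r/2}$. For every $c\in V_0^{(i)}$ supported in $G=Q_{2r}$, Lemma 3.2 now reads

$$
\|v\|_{a,Q_r}^2\lesssim e\Big(\|\nabla\varphi\odot u+\gamma(c)\|_G+t\|\rho(c)\|_G+\frac hr\big(\|\nabla u\|_G+\|w\|_G\big)+\tau e\Big). \tag{5.6}
$$

If further conditions make the bracket $O(\tau e)$, then (5.1) follows by taking $\tau$ to be a small multiple of $\varepsilon^2$.

**Lemma 5.2.** *For an elliptic shell, $N_\varepsilon(r)\le C_\varepsilon(1+\log(1+Z_r))$.*

*Proof.* We first note that any $v'=(u',w')\in H^1_0(Q)^2\times L^2(Q)$ satisfies

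$$
\|\nabla u'\|_Q+\|w'\|_Q\lesssim\|\gamma(v')\|_Q. \tag{5.7}
$$

To prove this, freeze $b$ at the center of $Q$, omit the Christoffel symbols, and take the Fourier transform. Evaluating the transformed strain on the unit vector $n$ orthogonal to the frequency leaves $-b(n,n)\widehat{w'}$, and $|b(n,n)|\gtrsim1$. This bounds $w'$, and Korn's inequality then bounds $\nabla u'$. The neglected terms are $O(r)(\|\nabla u'\|_Q+\|w'\|_Q)$ and are absorbed.

Let $m\ge1$ and $\delta=r/m$, and set

$$
q_j(v)=\|\nabla u\|^2_{Q_{2r+j\delta}}+\|w\|^2_{Q_{2r+j\delta}},\qquad 0\le j\le m.
$$

Require $u$ to have mean zero on each of the at most $24m$ tiles of side $\delta$ in the $j$th layer. Apply (5.7) to $v$ times a cutoff that falls from $1$ to $0$ across this layer. Poincaré's inequality on the tiles gives

$$
q_j\le C_2(e^2+q_{j+1}-q_j),\qquad C_2\ge1.
$$

Split the space defined by (5.3) into a space $Y$, on whose nonzero vectors $q_0>2C_2e^2$, and a complement on which $q_0\le2C_2e^2$. On $Y$, the last display becomes $q_j\le2C_2(q_{j+1}-q_j)$, subject to at most $48m$ conditions. If $\dim Y\ge96m$, Lemma 3.3 gives a vector in $Y$ with

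$$
q_m\ge\exp(m/(8C_2))\,q_0>2C_2\exp(m/(8C_2))\,e^2.
$$

But $q_m\lesssim(1+Z_r)^2e^2$ by (3.5). This is a contradiction for a suitable $m\approx1+\log(1+Z_r)$.

Thus $O(1+\log(1+Z_r))$ further conditions give $\|\nabla u\|_G+\|w\|_G\lesssim e$. By (5.5), the bracket in (5.6) with $c=0$ is then $O(\tau e)$. ∎

### 5.3. Local estimates for developable shells

Here the term $\nabla\varphi\odot u$ is not small. We cancel its large entries by a correction $c$ built from a scalar potential.

**Lemma 5.3.** *For a developable shell with $h^2\le t$, $N_\varepsilon(r)\le C_\varepsilon(1+Z_r^{1/4})$.*

*Proof.* We impose (5.3) and keep the notation of Section 5.2. If $t>L^2$, then $Z_r<\tau^{-2}$ and Lemma 5.1 suffices. So let $\sqrt t\le L$. Unlabeled norms are taken on $Q$, and we put $e_1=e+\|u_1\|$.

*Step 1: the potential.* Let $\zeta=\lambda(-u_1,u_2)$. By (2.1),

$$
\operatorname{curl}\zeta=2\lambda\gamma_{12}+u_1\partial_2\lambda .
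$$

Impose $\int_Q\operatorname{curl}\zeta=0$. The set $Q\cap\Omega_i$ is convex, and its diameter and inradius are comparable to $r$. On such a set the divergence has a linear right inverse from mean-zero $L^2$ functions to $H^1_0$ vector fields, with uniformly bounded norm [12, Section III.3]. Rotating by a right angle, we obtain $\zeta^0\in H^1_0(Q\cap\Omega_i)^2$ with

$$
\operatorname{curl}\zeta^0=\operatorname{curl}\zeta,\qquad\|\nabla\zeta^0\|\lesssim e_1.
$$

Extend $\zeta^0$ by zero. Then

$$
\zeta=\nabla\Psi+\zeta^0\quad\text{on }Q \tag{5.8}
$$

for a unique $\Psi\in H^2(Q)$ with mean zero. Both $\zeta^0$ and $\Psi$ depend linearly on $v$.

The function $\Psi$ is constant on each of the at most three components of $Q\setminus\overline\Omega_i$. Require these constants to vanish. Require also that $\zeta^0$ have mean zero on every cell, so that $\|\zeta^0\|\lesssim Le_1$. Differentiating (5.8) and using (2.1), we find

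$$
\|\partial_1^2\Psi\|\lesssim e_1,\qquad\partial_2^2\Psi=\lambda b_{22}w+f,\qquad\|f\|\lesssim e_1+\|\partial_2\Psi\|. \tag{5.9}
$$

*Step 2: anisotropic estimates.* Cut each cell into rectangles of length $L$ in $x_1$ and width

$$
\ell=L/\lceil(L^2/t)^{1/4}\rceil
$$

in $x_2$. Then $L^2/\ell^2\approx\ell^2/t\approx L/\sqrt t\ge1$. On every rectangle, require $\Psi$ to be orthogonal to the polynomials that are affine in $x_1$ and cubic in $x_2$. These are at most $C_\tau Z_r^{1/4}$ conditions, and they are the last ones we impose.

On each rectangle, let $\Pi$ be the $L^2$ projection onto cubics in $x_2$, with $x_1$ as a parameter. It commutes with $\partial_1$, and $\Pi\Psi$ is orthogonal to affine functions of $x_1$. Hence $\|\Pi\Psi\|\lesssim L^2\|\partial_1^2\Psi\|$.

For fixed $x_1$, the one-dimensional Bramble–Hilbert lemma bounds $\sum_{k\le2}\ell^{k-2}\|\partial_2^k(\Psi-\Pi\Psi)\|$ by the distance of $\partial_2^2\Psi$ from the affine functions of $x_2$. By (5.9) and (5.4), these distances have total $L^2$ norm at most

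$$
\|f\|+C\ell^2\|\partial_2^2(\lambda b_{22}w)\|\lesssim\|f\|+(\ell^2/t)\,e.
$$

Together with inverse inequalities for $\Pi\Psi$, this gives

$$
\ell^{-2}\|\Psi\|+\ell^{-1}\|\partial_2\Psi\|+\|\partial_2^2\Psi\|\lesssim\frac{L}{\sqrt t}\,e_1+\|\partial_2\Psi\|.
$$

The last term is absorbed because $\ell\le H_0$. In particular $\|\Psi\|\lesssim L^2e_1$, and so

$$
\|\partial_1\Psi\|\lesssim L^{-1}\|\Psi\|+L\|\partial_1^2\Psi\|\lesssim Le_1.
$$

By (5.8), $\|u_1\|\lesssim Le_1$. Since $L\le H_0$, we conclude that $e_1\lesssim e$. We have proved

$$
r^{-2}\|\Psi\|+r^{-1}\big(\|\partial_1\Psi\|+\|\zeta^0\|+\|u_1\|\big)\lesssim\tau e. \tag{5.10}
$$

Next, (5.9) bounds $w$, then (3.3) bounds $u$, and then (5.8) bounds $\nabla\Psi$. The result is

$$
\|w\|+r^{-1}\|u\|+\|\nabla u\|+r^{-1}\|\nabla\Psi\|+\|\nabla^2\Psi\|\lesssim\tau r\,t^{-1/2}e. \tag{5.11}
$$

*Step 3: the correction.* Define

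$$
c_1=-\lambda^{-1}\Psi\,\partial_1\varphi,\qquad\psi=u_2\,\partial_2\varphi/b_{22}.
$$

Both functions vanish outside $\Omega_i\cap Q_{3r/2}$. By (5.10) and (5.11),

$$
\|c_1\|_{H^2}+\|\nabla\psi\|\lesssim\tau t^{-1/2}e.
$$

By (2.1) and (5.8), the tensor $B=\nabla\varphi\odot u+\gamma(c_1,0,0)$ has the entries

$$
\begin{aligned}
B_{11}&=u_1\partial_1\varphi+\partial_1c_1,\\
2B_{12}&=u_1\partial_2\varphi+\lambda^{-1}\zeta^0_2\,\partial_1\varphi-\Psi\,\partial_2(\lambda^{-1}\partial_1\varphi),\\
B_{22}&=b_{22}\psi-\Gamma^1_{22}c_1 .
\end{aligned}
$$

By (5.10), every term here except $b_{22}\psi$ has norm $O(\tau e)$.

To remove that term, multiply $\psi$ by a Lipschitz cutoff that is $0$ within distance $2\sqrt t$ of $\partial\Omega_i$ and $1$ beyond distance $3\sqrt t$. Then mollify with radius $\sqrt t$, and call the result $c_3\in C_c^\infty(\Omega_i)$. Poincaré's inequality in the boundary strip and the usual estimates for mollifiers give

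$$
\|\psi-c_3\|+t\|c_3\|_{H^2}+t^{3/2}\|c_3\|_{H^3}\lesssim\sqrt t\,\|\nabla\psi\|\lesssim\tau e .
$$

The only nonzero entry of $\gamma(0,0,c_3)$ is $\gamma_{22}=-b_{22}c_3$. Hence

$$
\|\nabla\varphi\odot u+\gamma(c_1,0,c_3)\|\lesssim\tau e.
$$

Take $c=I_h(c_1,0,c_3)$. It belongs to $V_0^{(i)}$ and is supported in $Q_{2r}$, because $h\le\sqrt t\le r/8$. By (2.2) and $h\le\sqrt t$,

$$
\|\gamma(c)-\gamma(c_1,0,c_3)\|+t\|\rho(c)\|\lesssim\sqrt t\,\|c_1\|_{H^2}+t\|c_3\|_{H^2}+t^{3/2}\|c_3\|_{H^3}\lesssim\tau e .
$$

Finally, (5.11) gives $(h/r)(\|\nabla u\|+\|w\|)\lesssim\tau e$. The bracket in (5.6) is therefore $O(\tau e)$. ∎

### 5.4. Estimates for the number of primal constraints

Let $E$ be an interior edge of $\Omega_i$, and let $W'=\{\mathbf z\in W^{(i)}:\mathbf z_E=0\}$. Define

$$
\Phi(Z)=
\begin{cases}
Z^{1/3}&\text{for an arbitrary shell},\\
Z^{1/4}&\text{for a developable shell with }h^2\le t,\\
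\log^2(1+Z)&\text{for an elliptic shell}.
\end{cases}
$$

**Lemma 5.4.** *There are subspaces $Y\subset W_E$ and $Y'\subset W'$, each of codimension at most*

$$
n_*=C_\eta\big(1+\log(H/h)+\Phi(Z)\big),
$$

*such that $|S^{(i)}(\mathbf y,\mathbf z)|\le\frac\eta2|\mathbf y|_i|\mathbf z|_i$ for all $\mathbf y\in Y$ and $\mathbf z\in Y'$.*

*Proof.* Let $E'=\partial\Omega_i\setminus E$, and let $d(x)$ be the distance from $x$ to the endpoints of $E$. Shape regularity gives

$$
\operatorname{dist}(x,E)+\operatorname{dist}(x,E')\gtrsim d(x).
$$

Let $G_1$ be the part of $\Omega_i$ where $\operatorname{dist}(x,E)\ge\operatorname{dist}(x,E')$, and let $G_2$ be the rest. Let $v$ and $v'$ be the discrete harmonic extensions of $\mathbf y\in W_E$ and $\mathbf z\in W'$. Then $v$ is clamped on $E'$, and $v'$ is clamped on $E\cap\{d>h\}$.

For $k=1,2$ and $s=2h,4h,\dots\le H$, cover $G_k\cap\{s\le d<2s\}$ by boundedly many squares $Q_r$ centered in this set, with $r=c_0s$. Choose the constant $c_0$ so small that the enlarged squares $Q_{4r}$ lie in $\{s/2<d<3s\}$, miss $E$ when $k=1$, and miss $E'$ when $k=2$. The enlarged squares have bounded overlap. Moreover $v\in\mathcal H(Q_{4r})$ for those with $k=1$, and $v'\in\mathcal H(Q_{4r})$ for those with $k=2$.

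Impose on $v$, respectively $v'$, the conditions that give (5.1) on each square. Require both functions to vanish on the boundedly many elements that meet $\{d<2h\}$. Summing over the squares gives

$$
\|v\|_{a,G_1}\lesssim\varepsilon|\mathbf y|_i,\qquad\|v'\|_{a,G_2}\lesssim\varepsilon|\mathbf z|_i.
$$

Therefore

$$
|S^{(i)}(\mathbf y,\mathbf z)|\le\|v\|_{a,G_1}|\mathbf z|_i+|\mathbf y|_i\|v'\|_{a,G_2}\le C_3\varepsilon|\mathbf y|_i|\mathbf z|_i .
$$

Take $\varepsilon=\eta/(2C_3)$, where we may assume $C_3\ge1$.

There are $O(1+\log(H/h))$ scales $s$. In the first two cases, the powers of $Z_r$ in Lemmas 5.1 and 5.3 form a geometric sum. In the elliptic case, we use Lemma 5.2 and

$$
\sum_{l\ge0}\log(1+4^{-l}Z)\lesssim1+\log^2(1+Z).
$$

This gives the stated codimension. ∎

**Lemma 5.5.** *At most $2n_*$ eigenvectors of (4.1) are selected on each side of $E$.*

*Proof.* Choose an algebraic complement $Y''$ of $Y'$ in $W'$ that is $S^{(i)}$-orthogonal to $Y'$. It is obtained from any complement by subtracting from the basis vectors their best approximations in $Y'$.

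Let $Y_1\subset Y$ consist of the vectors orthogonal to $Y''$. Its codimension in $W_E$ is at most $2n_*$. For $\mathbf y\in Y_1$, the inequality of Lemma 5.4 holds for all $\mathbf z\in W'$, because the component of $\mathbf z$ in $Y'$ has seminorm at most $|\mathbf z|_i$. Thus

$$
T_E^{(i)}(\mathbf y,\mathbf y)=\min_{\mathbf z\in W'}|\mathbf y+\mathbf z|_i^2\ge(1-\eta^2/4)|\mathbf y|_i^2\ge(1+\eta^2)^{-1}|\mathbf y|_i^2 .
$$

The min–max principle concludes the proof. ∎

Lemmas 4.2 and 5.5, together with (3.2), give our first main result.

**Theorem 5.6.** *For $0<\eta\le1/8$, the adaptive preconditioner satisfies*

$$
\operatorname{cond}(M^{-1}\widehat S)\le1+5\eta^2,\qquad n_E\le C_\eta\big(1+\log(H/h)+\Phi(H^2/t)\big)
$$

*on every interior edge $E$. The constant $C_\eta$ is independent of $t$, $h$, $H$ and the number of subdomains.*

The eigenproblems (4.1) are unchanged when $a_{\Omega_i}$ is multiplied by a positive number, and Lemma 4.2 is purely algebraic. The theorem therefore also holds uniformly with respect to jumps of Young's modulus between subdomains.

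## 6. Lower bounds

In this section the shell is hyperbolic or developable, and we put $\nu=0$ or $\nu=1$, respectively. We assume that $h^2\le t$, and that some subdomain $\Omega_i$ and its three neighbors have closures disjoint from $\partial\Omega$.

In the hyperbolic case we use local asymptotic coordinates $(\xi_1,\xi_2)$, in which $b_{11}=b_{22}=0$ and $b_{12}\ne0$. By compactness, the changes of coordinates have uniform bounds. In the developable case we take $\xi=x$. Components and derivatives now refer to $\xi$, which changes norms only by constant factors.

There are at most two asymptotic directions at a point, while the three edge directions of $\Omega_i$ are uniformly separated. Since $H$ is small, some edge $E$ of $\Omega_i$ is therefore uniformly transversal to the asymptotic directions. Thus $\xi_2$ is a uniformly regular parameter on $E$, ranging over an interval $J$ with $|J|\approx H$. In the hyperbolic case $\xi_1$ is also strictly monotone on $E$. Let $\Omega_j$ be the neighbor across $E$. For $\mathbf y\in W_E$, let $[\mathbf y]$ be the $L^2(E)$ norm of the component $u_1$ of the finite element trace defined by $\mathbf y$. This is a seminorm on $W_E$.

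**Lemma 6.1.** *For $k=i,j$ and $\mathbf y\in W_E$, we have $|\mathbf y|_k^2\gtrsim H^{-1}[\mathbf y]^2$.*

*Proof.* The extension $v$ of $\mathbf y$ to $\Omega_k$ vanishes on $\partial\Omega_k\setminus E$. Every maximal segment of a $\xi_1$-line in $\Omega_k$ has at most one endpoint on $E$. In the hyperbolic case the same holds for $\xi_2$-lines, and

$$
\partial_\alpha u_\alpha=\gamma_{\alpha\alpha}+\Gamma^\sigma_{\alpha\alpha}u_\sigma\qquad(\text{no sum over }\alpha).
$$

Integration along these segments gives $\|u\|\lesssim H(\|\gamma(v)\|+\|u\|)$ on $\Omega_k$. Absorbing the last term, we obtain $\|\partial_1u_1\|\lesssim\|\gamma(v)\|$. In the developable case this inequality is immediate from (2.1).

Integration along the $\xi_1$-segments that end on $E$ now gives $[\mathbf y]^2\lesssim H\|\partial_1u_1\|^2\lesssim H|\mathbf y|_k^2$. ∎

**Lemma 6.2.** *There is a constant $c_*\in(0,1)$ with the following property. If $m\ge1$ and $m^{3+\nu}\le c_*Z$, then there is a linear map $f\mapsto v_h$ from an $m$-dimensional subspace of $L^2(J)$ into the finite element functions on $\Omega_i\cup\Omega_j$ such that*

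$$
\|v_h\|_{a,\Omega_i\cup\Omega_j}\lesssim m^{3+\nu}Z^{-1}H^{-1/2}\|f\|_J,\qquad\|u_{h,1}\|_{L^2(E)}\gtrsim\|f\|_J .
$$

*Proof.* Divide $J$ into $m$ intervals of length $\ell=|J|/m$. Let $f$ range over the span of $m$ rescaled copies of a fixed smooth bump, one supported in each interval. Let $P$ be a $\xi$-square of side comparable to $H$ that contains $\Omega_i\cup\Omega_j$, and put

$$
\|\cdot\|_{s,\ell}=\sum_{k\le s}\ell^k\|\nabla^k\cdot\|_P.
$$

As a function $f(\xi_2)$ on $P$, the profile satisfies $\|f\|_{5,\ell}\lesssim H^{1/2}\|f\|_J$. We construct $v$ with $\gamma(v)=0$ on $P$.

In the hyperbolic case, solve $u=(f,0)+\mathcal Ku$. Here $(\mathcal Ku)_\alpha$ is the integral of $\Gamma^\sigma_{\alpha\alpha}u_\sigma$ in the variable $\xi_\alpha$, starting from a side of $P$. Since $\ell\lesssim H$, the operator $\mathcal K$ has norm $O(H)$ with respect to $\|\cdot\|_{4,\ell}$. The solution therefore exists, and it satisfies $\gamma_{11}=\gamma_{22}=0$ and

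$$
\|u_1-f\|_{L^2(E)}\lesssim H^{1/2}\|u\|_P\lesssim H\|f\|_J.
$$

Define $w$ by $\gamma_{12}=0$.

In the developable case, take

$$
u_1=f,\qquad u_2=-\lambda^{-1}f'\int\lambda\,d\xi_1,
$$

again integrating from a side of $P$. Then $\gamma_{11}=\gamma_{12}=0$ by (2.1). Define $w$ by $\gamma_{22}=0$.

In both cases $\|u\|_{4,\ell}+\ell\|w\|_{3,\ell}\lesssim m^\nu H^{1/2}\|f\|_J$. Hence

$$
\|u\|_{H^3(P)}+\|w\|_{H^2(P)}+\ell\|w\|_{H^3(P)}\lesssim A:=m^{3+\nu}H^{-5/2}\|f\|_J .
$$

Put $v_h=I_hv$. We have $h/\ell\lesssim mZ^{-1/2}\le c_*^{1/2}$, so $h\le\ell$ if $c_*$ is small. By (2.2),

$$
\|\gamma(v_h)\|\lesssim h^2A\le tA,\qquad\|\rho(v_h)\|\lesssim A.
$$

This is the first assertion. By (2.2) and the scaled trace inequality,

$$
\|u-I_hu\|_{L^2(E)}\lesssim h^{5/2}A\le m^{3+\nu}Z^{-5/4}\|f\|_J\le c_*\|f\|_J .
$$

The second assertion follows when $c_*$ and $H_0$ are small. ∎

**Theorem 6.3.** *Under the assumptions of this section, consider any preconditioner (3.1) with $\widetilde S$ positive definite, with arbitrary edge weights, and with at most $n$ arbitrary primal constraints on each edge. Then*

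$$
\operatorname{cond}(M^{-1}\widehat S)\ge
\begin{cases}
c\,Z^2/(n+1)^6&\text{for a hyperbolic shell},\\
c\,Z^2/(n+1)^8&\text{for a developable shell}.
\end{cases}
$$

*Proof.* Let $m=5n+21$. If $m^{3+\nu}>c_*Z$, the claim follows from $\omega\ge1$. Otherwise we use Lemma 6.2.

The two subdomains have four vertices and five edges in total, and so at most $20+5n$ primal values. Choose $f\ne0$ such that all primal values of $v_h$ vanish. Let $\mathbf y\in W_E$ be its vector of degrees of freedom on $E$. Then $[\mathbf y]\gtrsim\|f\|_J$.

For $k=i,j$, let $\mathbf x_k$ consist of the boundary values of $v_h$ in $W^{(k)}$ and of zero in every other subdomain. Then $\mathbf x_k\in\widetilde W$ and $\|\mathbf x_k\|_S\le\|v_h\|_{a,\Omega_k}$.

The component of $E_D\mathbf x_i$ in $W^{(j)}$ is exactly $D_E^{(i)}\mathbf y$, extended by zero. The same holds with $i$ and $j$ exchanged. Since the two weights sum to the identity, Lemma 6.1 gives

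$$
\omega\,\|v_h\|^2_{a,\Omega_i\cup\Omega_j}\ge|D_E^{(i)}\mathbf y|_j^2+|D_E^{(j)}\mathbf y|_i^2\gtrsim H^{-1}[\mathbf y]^2\gtrsim H^{-1}\|f\|_J^2 .
$$

Lemma 6.2 now yields $\omega\gtrsim Z^2/m^{6+2\nu}$, and (3.2) completes the proof. ∎

**Corollary 6.4.** *Fix $\kappa>1$. Under the assumptions of this section, let $n_{\min}$ be the least $n$ for which some preconditioner (3.1) with at most $n$ constraints per edge has condition number at most $\kappa$. Then*

$$
c_\kappa Z^{1/(3+\nu)}\le n_{\min}+1\le C_\kappa\big(1+\log(H/h)+Z^{1/(3+\nu)}\big).
$$

*Proof.* Combine Theorem 6.3 with Theorem 5.6, choosing $\eta$ so that $1+5\eta^2\le\kappa$. ∎

Whenever $\log(H/h)\lesssim Z^{1/4}$, the two bounds have the same order as $Z\to\infty$. This includes $h=\sqrt t$, the width of the classical edge layer. Some restriction on $h$ is necessary in Theorem 6.3, since $O(H/h)$ constraints make a whole edge primal.

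## 7. Conclusion

For conforming discretizations of Koiter's model, the size of a thickness-robust dual-primal coarse space is governed by $Z=H^2/t$ and by the sign of the Gaussian curvature. On meshes with $h^2\le t$, and up to an additive term $O(1+\log(H/h))$, order $Z^{1/3}$ constraints per edge are necessary and sufficient for hyperbolic shells, and order $Z^{1/4}$ for developable shells. On every mesh, and up to the same term, $O(\log^2(1+Z))$ constraints suffice for elliptic shells and $O(Z^{1/3})$ suffice for all smooth shells. A single adaptive algorithm attains all these bounds without being told the type of the shell.

We have not shown that the logarithmic terms are sharp. The analysis does not cover Naghdi's model or elements with reduced strains, such as the MITC elements of [3].

## References

[1] I. Babuška and R. Lipton, *Optimal local approximation spaces for generalized finite element methods with application to multiscale problems*, Multiscale Model. Simul. 9 (2011), 373–406.

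[2] L. Beirão da Veiga, C. Chinosi, C. Lovadina and L. F. Pavarino, *Robust BDDC preconditioners for Reissner–Mindlin plate bending problems and MITC elements*, SIAM J. Numer. Anal. 47 (2010), 4214–4238.

[3] L. Beirão da Veiga, C. Chinosi, C. Lovadina and L. F. Pavarino, *BDDC preconditioners for Naghdi shell problems and MITC9 elements*, Comput. & Structures 102–103 (2012), 28–41.

[4] L. Beirão da Veiga, C. Chinosi, C. Lovadina, L. F. Pavarino and J. Schöberl, *Quasi-optimality of BDDC methods for MITC Reissner–Mindlin problems*, in Domain Decomposition Methods in Science and Engineering XX, Springer, 2013, 639–646.

[5] M. Bernadou, *Finite Element Methods for Thin Shell Problems*, Wiley, 1996.

[6] P. G. Ciarlet, *The Finite Element Method for Elliptic Problems*, North-Holland, 1978.

[7] P. G. Ciarlet, *Mathematical Elasticity, Vol. III: Theory of Shells*, North-Holland, 2000.

[8] C. R. Dohrmann, *A preconditioner for substructuring based on constrained energy minimization*, SIAM J. Sci. Comput. 25 (2003), 246–258.

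[9] C. R. Dohrmann and O. B. Widlund, *A BDDC algorithm with deluxe scaling for three-dimensional H(curl) problems*, Comm. Pure Appl. Math. 69 (2016), 745–770.

[10] C. Farhat, P.-S. Chen, J. Mandel and F.-X. Roux, *The two-level FETI method. Part II: Extension to shell problems, parallel implementation and performance results*, Comput. Methods Appl. Mech. Engrg. 155 (1998), 153–179.

[11] C. Farhat, M. Lesoinne, P. Le Tallec, K. Pierson and D. Rixen, *FETI-DP: a dual-primal unified FETI method, Part I*, Internat. J. Numer. Methods Engrg. 50 (2001), 1523–1544.

[12] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[13] D. Harutyunyan, *Gaussian curvature as an identifier of shell rigidity*, Arch. Ration. Mech. Anal. 226 (2017), 743–766.

[14] M. Hauck, C. Ma and D. Peterseim, *Local approximation of A-harmonic functions and the super-localization conjecture*, arXiv:2610.25230, 2026.

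[15] T. Hirschler, R. Bouclier, D. Dureisseix, A. Duval, T. Elguedj and J. Morlier, *A dual domain decomposition algorithm for the analysis of non-conforming isogeometric Kirchhoff–Love shells*, Comput. Methods Appl. Mech. Engrg. 357 (2019), 112578.

[16] H. H. Kim, E. Chung and J. Wang, *BDDC and FETI-DP algorithms with adaptive coarse spaces for three-dimensional elliptic problems with oscillatory and high contrast coefficients*, arXiv:1606.07560, 2016.

[17] A. Klawonn, P. Radtke and O. Rheinbach, *FETI-DP methods with an adaptive coarse space*, SIAM J. Numer. Anal. 53 (2015), 297–320.

[18] P. Le Tallec, J. Mandel and M. Vidrascu, *A Neumann–Neumann domain decomposition algorithm for solving plate and shell problems*, SIAM J. Numer. Anal. 35 (1998), 836–867.

[19] P. Li and J. Wang, *Counting dimensions of L-harmonic functions*, Ann. of Math. 152 (2000), 645–658.

[20] C. Ma, *A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs*, Found. Comput. Math. 26 (2026), 1699–1758.

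[21] J. Mandel, C. R. Dohrmann and R. Tezaur, *An algebraic theory for primal and dual substructuring methods by constraints*, Appl. Numer. Math. 54 (2005), 167–193.

[22] J. Mandel and B. Sousedík, *Adaptive selection of face coarse degrees of freedom in the BDDC and the FETI-DP iterative substructuring methods*, Comput. Methods Appl. Mech. Engrg. 196 (2007), 1389–1399.

[23] J. Mandel and R. Tezaur, *On the convergence of a dual-primal substructuring method*, Numer. Math. 88 (2001), 543–558.

[24] J. A. Nitsche and A. H. Schatz, *Interior estimates for Ritz–Galerkin methods*, Math. Comp. 28 (1974), 937–958.

[25] C. Pechstein and C. R. Dohrmann, *A unified framework for adaptive BDDC*, Electron. Trans. Numer. Anal. 46 (2017), 273–336.

[26] J. Pitkäranta, A.-M. Matache and C. Schwab, *Fourier mode analysis of layers in shallow shell deformations*, Comput. Methods Appl. Mech. Engrg. 190 (2001), 2943–2975.

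[27] E. Sanchez-Palencia, O. Millet and F. Béchet, *Singular Problems in Shell Theory*, Springer, 2010.
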